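\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\re}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dvol}{d\mathrm{vol}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Div}{div}
\newcommand{\norm}[1]{\| #1 \|}
\newcommand{\jap}[1]{\langle #1 \rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ass}{Assumption}
\renewcommand{\theass}{\Alph{ass}}

\title[Essential self-adjointness and blueshift]
{Essential self-adjointness of Klein-Gordon operators under a sharp blueshift condition}
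\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the Klein-Gordon operator $P$ on a nontrapping spacetime $X=\re\times M$ whose time slices are complete, but not necessarily compact, and whose metric has two bounded time derivatives. We show that $P$ is essentially self-adjoint on $C_0^\infty(X)$ if a timelike vector field $a(t)\pa_t$ with $\int^{\pm\infty}a\,dt$ divergent satisfies a one-sided conformal Killing equation for large $|t|$. Essential self-adjointness fails if the opposite inequality holds and the integral converges. The metric is not required to have a limit. The result extends a theorem of Nakamura and Taira to asymptotically stationary, slowly varying and expanding spacetimes. For spacetimes with an asymptotically conformal Killing field, it shows that essential self-adjointness is equivalent to null geodesic completeness.
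\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

Let $M$ be a connected manifold of dimension $n\geq1$ without boundary, compact or not, and let $g$ be a smooth Lorentz metric of signature $(-,+,\dots,+)$ on
\[
X=\re\times M.
\]
Given a smooth real one-form $A$ and a bounded real function $V$, we set $\nabla=d-iA$ and define the Klein-Gordon operator $P$ in $L^2(X)=L^2(X,\dvol_g)$ by
\[
(Pu,v)=\int_X\bigl(g^{-1}(\nabla u,\overline{\nabla v})+Vu\bar v\bigr)\dvol_g,
\qquad u,v\in C_0^\infty(X).
\]
On tensors, $\pa_t$ denotes the Lie derivative along $\pa_t$. Our first assumption consists of uniform bounds and involves no decay.

\begin{ass}\label{ass-bounds}
Outside a compact subset of $X$, $g$ coincides with a smooth metric
\[
g_0=-N^2dt^2+\sum_{j,k}\gamma_{jk}(dx^j+\beta^jdt)(dx^k+\beta^kdt)
\]
on $X$, where $\gamma=\gamma_t$ is a family of complete Riemannian metrics on $M$, and
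\[
C^{-1}\leq N\leq C,\qquad |\beta|_\gamma\leq(1-\delta)N
\]
with some $C,\delta>0$. The tensors $\pa_tg_0$ and $\pa_t^2g_0$, the electric field $E=dA(\pa_t,\cdot)$, its derivative $\pa_tE$, and the function $\Box_{g_0}t$ are bounded on $X$.
\end{ass}

Here and below, lengths and norms of tensors refer to the Riemannian metric $dt^2+\gamma_t$. Nothing is assumed about the curvature or the injectivity radius of $\gamma_t$. If $\beta=0$, the bound on $\Box_{g_0}t$ follows from the others.

The metric $g$ may violate causality in a compact set. We only exclude trapping, and this condition is automatic if $g=g_0$.

\begin{ass}\label{ass-nontrap}
Along each inextendible null geodesic of $g$, $|t|\to\infty$ in both directions.
\end{ass}

We fix $T_0>0$ with $\supp(g-g_0)\subset\{|t|<T_0\}$, and call $X_\pm=\{\pm t\geq T_0\}$ the \emph{ends}. A pair of real functions $(a,\theta)$ on $X_\pm$ is \emph{admissible} if $a=a(t)$ is positive and $C^1$, $a'/a$ is bounded, and $\theta=\theta(t,x)$ is bounded and Lipschitz continuous. For such a pair we set
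\begin{equation}\label{eq-def-S}
W=\pm a(t)\pa_t,\qquad
S=a^{-1}\bigl(\mathcal{L}_Wg-(\Div W)g\bigr)-\theta g\qquad\text{on }X_\pm.
\end{equation}
If $S=0$, then $W$ is a conformal Killing field. In general, an affinely parametrized null geodesic $\ell(s)$ in $X_\pm$ satisfies
\begin{equation}\label{eq-geodesic}
\frac{d}{ds}g(W,\dot\ell)=\frac a2\,S(\dot\ell,\dot\ell),\qquad
|g(W,\dot\ell)|\asymp a|\dot t|\asymp a|\dot\ell|,
\end{equation}
where $\asymp$ means that the ratio is bounded above and below by positive constants. Thus $S\geq0$ limits the blueshift: the frequency $|\dot t|$ of an outgoing light ray grows at most like $1/a$, and the affine length of the ray is at least a constant times $\int a\,|dt|$.

\begin{thm}\label{thm-main}
Let Assumptions~\ref{ass-bounds} and \ref{ass-nontrap} hold. Suppose that each end $X_\pm$ carries an admissible pair such that
\[
S\geq0,\qquad \int_{T_0}^\infty a(\pm t)\,dt=\infty.
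\]
Then $C_0^\infty(X)$ is a domain of essential self-adjointness for $P$, and the domain of the closure is contained in $H^{1/2}_\loc(X)$.
\end{thm}

The criterion has a matching converse.

\begin{thm}\label{thm-converse}
Let Assumption~\ref{ass-bounds} hold. Suppose that one of the ends $X_\pm$ carries an admissible pair such that
\[
S\leq0,\qquad \int_{T_0}^\infty a(\pm t)\,dt<\infty.
\]
Then $P$ is not essentially self-adjoint on $C_0^\infty(X)$.
\end{thm}

In the next three corollaries, Assumptions~\ref{ass-bounds} and \ref{ass-nontrap} are in force. The first covers asymptotically stationary metrics, for which the integral in \eqref{eq-log} is bounded, and also metrics with no limit.

\begin{cor}\label{cor-stationary}
The operator $P$ is essentially self-adjoint if
\begin{equation}\label{eq-log}
\int_{-T}^T\sup_{x\in M}|\pa_tg(t,x)|\,dt=o(\log T)\quad\text{as }T\to\infty.
\end{equation}
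\end{cor}

The second requires no decay of $\pa_tg$. With $b=1$ it applies to spacetimes that expand towards both ends, such as asymptotically de Sitter spaces.

\begin{cor}\label{cor-expanding}
Suppose that $g=-dt^2+\gamma_t$ on the ends, and that the mean curvature $H=\frac12\operatorname{tr}(\gamma^{-1}\pa_t\gamma)$ has bounded gradient there. Suppose that there is a positive $C^1$ function $b(t)$ such that $b(t)^{-2}\gamma_t$ is nondecreasing in $|t|$ on each end, and $\int_{T_0}^\infty b(\pm t)\,dt=\infty$ for both signs. Then $P$ is essentially self-adjoint.
\end{cor}

The third identifies quantum and classical completeness when $W$ is asymptotically conformal Killing.

\begin{cor}\label{cor-equivalence}
Suppose that each end carries an admissible pair with $|S|\leq k(t)$, where $k$ is bounded, continuous and integrable. Then the following are equivalent:
\begin{enumerate}
\item $P$ is essentially self-adjoint on $C_0^\infty(X)$;
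\item $\int_{T_0}^\infty a(\pm t)\,dt=\infty$ for both signs;
\item $(X,g)$ is null geodesically complete.
\end{enumerate}
\end{cor}

Theorem~\ref{thm-main} also detects the exact threshold in the following family of asymptotically static metrics.

\begin{prop}\label{prop-example}
Let $M=\re/2\pi\mathbb{Z}$, $A=0$, $\alpha>0$, and
\[
g=-dt^2+c(t,x)^{-2}dx^2,\qquad c(t,x)=1-\frac{\alpha\chi(t)}{t}\sin(x-t),
\]
where $\chi\in C^\infty(\re;[0,1])$ vanishes for $t\leq2\alpha$ and equals $1$ for large $t$. Then $P$ is essentially self-adjoint if and only if $\alpha\leq1$.
\end{prop}

The problem comes from quantum field theory, where one would like to obtain the Feynman propagator from the resolvent of $P$. Derezi\'nski and Siemssen treated static spacetimes in \cite{DS1}, and they conjectured in \cite{DS3} that essential self-adjointness holds for a large class of asymptotically stationary ones. It was proved in asymptotically Minkowski settings by Vasy \cite{Va} and Nakamura-Taira \cite{NT21,NT22}, and for radiative spacetimes by Jia-Molodyk-Sussman \cite{JMS}. Feynman parametrices for exponentially decaying perturbations of stationary spacetimes with compact $M$ were recently constructed by Amar \cite{Am}. For abstract operators $\pa_t^2+L+Q(t)$ with $L$ fixed and $Q(t)$ bounded, see Vainerman \cite{Vai}.

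Two results are closest to ours. Nakamura and Taira \cite{NT} proved essential self-adjointness when $M$ is closed, the null geodesics run from one end to the other, and the coefficients converge to those of a product metric at the rate $\jap{t}^{-1-\nu}$, $\nu>0$, with all derivatives. Wrochna and Zeitoun \cite{WZ} allowed complete noncompact $M$, for globally hyperbolic, compactly supported perturbations of a static metric. Corollary~\ref{cor-stationary} contains both of these self-adjointness theorems (see Subsection~\ref{subsec-comparison}). It establishes the self-adjointness conjectured in \cite{DS3} for all asymptotically stationary spacetimes satisfying Assumptions~\ref{ass-bounds} and \ref{ass-nontrap}. Proposition~\ref{prop-example} shows that the theorem of \cite{NT} is false for $\nu=0$, and that $o(\log T)$ cannot be replaced by $O(\log T)$ in \eqref{eq-log}. We do not discuss boundary values of the resolvent, and we do not claim to cover all the geometries of \cite{Va,JMS}.

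The condition $\int a\,dt=\infty$ is analogous to Sears' limit point criterion \cite{Se}. The relation between classical and quantum completeness for non-elliptic operators was studied by Colin de Verdi\`ere-Le Bihan \cite{CL} on closed manifolds, and by Taira \cite{Ta}, together with the local smoothing effect, on asymptotically Minkowski spacetimes. Some hypothesis is needed in Corollary~\ref{cor-equivalence}: Kami\'nski \cite{Ka} found a geodesically complete, globally hyperbolic spacetime on which essential self-adjointness fails.

As in \cite{NT,WZ}, we first obtain regularity for large $|t|$ and then use propagation of singularities. That half a derivative suffices for the final integration by parts was observed in \cite{Va,NT21}. The first order formalism and the scale of spaces of Cauchy data are taken from \cite{DS2,DS3}. The new ingredient is an almost monotone observable (Proposition~\ref{prop-monotone}), built from the resolvent of the instantaneous generator of the evolution. It replaces the pseudodifferential escape operators of \cite{NT}, and this is why neither an asymptotic model nor bounded geometry is needed.

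Theorems~\ref{thm-main} and \ref{thm-converse} are proved in Sections~\ref{sec-main} and \ref{sec-converse}, and the remaining statements in Section~\ref{sec-applications}. Appendix~\ref{app-data} contains the proof of a lemma on the Cauchy data of $L^2$ solutions.

\section{Proof of Theorem~\ref{thm-main}}\label{sec-main}

Sesquilinear forms are linear in the first argument. The constants $C$, and those implicit in $O(\cdot)$ and $\asymp$, do not depend on the time, on the functions being estimated, or on the parameters $\mu$ and $\lambda$ introduced below. A function is \emph{spatially compact} if its support meets $I\times M$ in a compact set for each compact interval $I$. We fix $\sigma\in C^\infty([0,1])$ with $\sigma=0$ near $0$ and $\sigma=1$ near $1$.

\subsection{The first reduction}

The domain $\cD(P^*)$ consists of those $u\in L^2(X)$ for which the distribution $Pu$ is in $L^2(X)$. A symmetric operator is essentially self-adjoint exactly when its adjoint is symmetric. Hence essential self-adjointness is equivalent to
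\begin{equation}\label{eq-goal}
\Im(Pu,u)=0\quad\text{for all }u\in\cD(P^*).
\end{equation}
This does not depend on $V$, and we take $V=1$. Conjugating by the unitary factor $\exp(i\int_0^tA(\pa_t)\,dt)$, we may also assume $A(\pa_t)=0$. Then $\pa_tA=E$ and $\pa_t^2A=\pa_tE$ are bounded. The reflection $t\mapsto-t$ preserves our assumptions and exchanges the ends, so we state the estimates on the ends for $X_+$ only.

Let $P_0$ be the operator associated with $g_0$. Causal curves of $g_0$ satisfy $|dx/dt|_\gamma\leq C$, and the complete metrics $\gamma_t$ are uniformly equivalent on bounded time intervals. Thus each $\{t\}\times M$ is a Cauchy surface for $g_0$. The Cauchy problem for $P_0$ with $C_0^\infty$ data and source has a unique smooth solution, supported in the causal shadow of the data and the source, and hence spatially compact (\cite{BGP}, Theorem~3.2.11).

\subsection{Spaces of Cauchy data}\label{subsec-data}

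In this subsection we work with $g_0$. We fix a smooth positive density $dx$ on $M$, and write $\dvol_{g_0}=\rho\,dt\,dx$ and $\nabla_x=d_x-iA$. The \emph{Cauchy data} of $u$ at time $t$ are
\[
\psi(t)=(u,\pi),\qquad \pi=\rho N^{-2}(\pa_tu-\beta\cdot\nabla_xu).
\]
For $\psi,\varphi\in C_0^\infty(M)^2$ we define the energy and charge forms
\begin{align*}
h(\psi,\varphi)&=\int_M\Bigl(N^2\rho^{-1}\psi_2\bar\varphi_2
+(\beta\cdot\nabla_x\psi_1)\bar\varphi_2+\psi_2\,\overline{\beta\cdot\nabla_x\varphi_1}\\
&\hspace{8em}+\rho\,\gamma^{-1}(\nabla_x\psi_1,\overline{\nabla_x\varphi_1})
+\rho\,\psi_1\bar\varphi_1\Bigr)dx,\\
q(\psi,\varphi)&=i\int_M(\psi_2\bar\varphi_1-\psi_1\bar\varphi_2)\,dx.
\end{align*}
Both are Hermitian. The form $h=h_t$ depends on $t$, and $q$ does not. The equation $P_0u=f$ is equivalent to
\[
\pa_tu=N^2\rho^{-1}\pi+\beta\cdot\nabla_xu,\qquad
\pa_t\pi=\nabla_x\cdot(\beta\pi+\rho\gamma^{-1}\nabla_xu)-\rho u+\rho f,
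\]
where the divergence refers to $dx$. With $F=(0,\rho f)$, this system reads
\begin{equation}\label{eq-system}
q(\pa_t\psi-F,\varphi)=-ih(\psi,\varphi),\qquad\varphi\in C_0^\infty(M)^2.
\end{equation}
If $u$ and $y$ are smooth with Cauchy data $\psi$ and $\varphi$, and $y$ is spatially compact, we obtain Green's formula
\begin{equation}\label{eq-green}
\frac d{dt}q(\psi,\varphi)=i\int_M\bigl((P_0u)\bar y-u\,\overline{P_0y}\bigr)\rho\,dx.
\end{equation}

Since $|\beta|_\gamma\leq(1-\delta)N$, we have
\[
\norm{\psi}^2:=h(\psi,\psi)\asymp
\int_M\bigl(\rho^{-1}|\psi_2|^2+\rho|\nabla_x\psi_1|_\gamma^2+\rho|\psi_1|^2\bigr)dx.
\]
In particular, $\norm{(0,\rho f)}\asymp\norm{f}_{L^2(\rho dx)}$. By Assumption~\ref{ass-bounds}, the first two time derivatives of $N$, $\beta$, $\gamma$, $\log\rho$ and $A$ are bounded. Denoting time derivatives by primes, we therefore have
\begin{equation}\label{eq-h-bounds}
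|h'(\psi,\varphi)|+|h''(\psi,\varphi)|+|q(\psi,\varphi)|\leq C\norm{\psi}\norm{\varphi}.
\end{equation}
The norms at different times are thus equivalent, and they define the same completion $\cH^1$ of $C_0^\infty(M)^2$. Norms, adjoints and functional calculus always refer to $h_t$ at the time under consideration.

We define bounded self-adjoint operators $K$ and $\Theta$ on $\cH^1$ by
\[
q(\psi,\varphi)=h(K\psi,\varphi),\qquad h'(\psi,\varphi)=h(\Theta\psi,\varphi).
\]
The map $t\mapsto h_t(\psi,\cdot)$ is $C^2$ with values in the antidual of $\cH^1$. This is clear for $\psi\in C_0^\infty(M)^2$, and follows for all $\psi\in\cH^1$ from \eqref{eq-h-bounds}. Hence $K$ and $\Theta$ are strongly $C^1$. Differentiating their definitions, we find $h''(\psi,\varphi)=h((\Theta^2+\Theta')\psi,\varphi)$ and
\begin{equation}\label{eq-K-prime}
K'=-\Theta K,\qquad \norm{K}+\norm{\Theta}+\norm{\Theta'}\leq C.
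\end{equation}
As $q$ is nondegenerate, $K$ is injective, and $B=K^{-1}$ is self-adjoint.

For $s=0,\frac12$, let $\cH^s$ be the completion of $\cH^1$ in the norm
\[
\norm{\psi}_s=\norm{|K|^{1-s}\psi}.
\]
Then $K$ extends to a unitary map $\cH^0\to\cH^1$, and
\begin{equation}\label{eq-dual}
\norm{\psi}_0=\sup\bigl\{|q(\psi,\varphi)|\bigm|\varphi\in C_0^\infty(M)^2,\ \norm{\varphi}\leq1\bigr\}.
\end{equation}
By the Riesz theorem, $\cH^0$ is the space of all pairs of distributions for which this supremum is finite. By the spectral theorem, $\cH^{1/2}$ is the complex interpolation space $[\cH^0,\cH^1]_{1/2}$. Neither space depends on $t$. We note that
\begin{equation}\label{eq-basic}
\norm{\psi_1}_{L^2(\rho dx)}\leq C\norm{\psi}_0,\qquad
|q(\psi,\varphi)|\leq\norm{\psi}_{1/2}\norm{\varphi}_{1/2};
\end{equation}
for the first inequality, take $\varphi_1=0$ in \eqref{eq-dual}. Multiplication by $\chi\in C_0^\infty(M)$ is bounded on $\cH^s$, and $\cH^s\subset H^s_\loc(M)\oplus H^{s-1}_\loc(M)$ continuously. These facts are clear for $s=1$, follow from \eqref{eq-dual} for $s=0$, and follow by interpolation for $s=\frac12$.

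A \emph{regular solution} is a pair of smooth spatially compact functions $\psi$, $F$ satisfying \eqref{eq-system}, where now both components of $F$ may be nonzero. In this case $\psi(t)\in\cD(B)$ and
\[
\psi'=-iB\psi+F.
\]
Using \eqref{eq-K-prime}, we obtain
\begin{equation}\label{eq-energy}
\begin{aligned}
\tfrac d{dt}\norm{\psi}^2&=h(\Theta\psi,\psi)+2\Re h(F,\psi),\\
\tfrac d{dt}\norm{\psi}_0^2&=-h(\Theta K\psi,K\psi)+2\Re h(KF,K\psi),\\
\tfrac d{dt}q(\psi,\psi)&=2\Re h(F,K\psi).
\end{aligned}
\end{equation}
So the propagator $U(t,t_0)$ of the homogeneous equation preserves $q$, and it extends to a strongly continuous family on $\cH^s$, $s=0,\frac12,1$, of norm at most $e^{C|t-t_0|}$. A \emph{mild solution} is a function of the form
\begin{equation}\label{eq-duhamel}
\psi(t)=U(t,t_0)\psi(t_0)+\int_{t_0}^tU(t,\tau)F(\tau)\,d\tau,
\end{equation}
with $\psi(t_0)\in\cH^0$ and $F$ locally square integrable with values in $\cH^1$. Suppose $\psi(t_0)\in\cH^s$, and let $I\ni t_0$ be a compact interval. Approximating $\psi(t_0)$ in $\cH^s$ and $F$ in $L^2(I;\cH^1)$ by $C_0^\infty$ functions, we see that $\psi$ is a limit of regular solutions in $C(I;\cH^s)$.

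The bound on $\Box_{g_0}t$ is used only through the following estimate. If $y$ has Cauchy data $\varphi$, then for $t_0\leq t\leq t_0+1$,
\begin{equation}\label{eq-cutoff}
\norm{[P_0,\sigma(t-t_0)]y}_{L^2(\rho dx)}\leq C\norm{\varphi(t)}.
\end{equation}
Indeed, $[P_0,\sigma]y=-2\sigma'g_0^{-1}(dt,\nabla y)+(N^{-2}\sigma''-\sigma'\Box_{g_0}t)y$, where $\Box=\Div\operatorname{grad}$.

\begin{lem}\label{lem-data}
Let $u\in\cD(P^*)$ and $f=Pu$. The Cauchy data $\psi$ of $u$ form a mild solution on $[T_0,\infty)$ with $F=(0,\rho f)$, and
\[
\norm{\psi(t)}_0^2\leq C\int_{[t,t+1]\times M}(|u|^2+|f|^2)\,\dvol_g,\qquad t\geq T_0.
\]
\end{lem}

This is proved by duality in Appendix~\ref{app-data}.

\subsection{An almost monotone observable}\label{subsec-observable}

For a wave packet, $\norm{\psi}_{1/2}^2$ is the energy divided by the frequency, which is the classical adiabatic invariant. We shall truncate it at a frequency $L(t)$ that grows like $1/a(t)$. If $S\geq0$, then by \eqref{eq-geodesic} no light ray crosses this threshold from below, so we expect the truncated quantity to increase.

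For $\mu>0$ we set
\[
R=(B-i\mu)^{-1},\qquad J=BR=1+i\mu R=(1-i\mu K)^{-1}.
\]
These operators commute with $K$, and $KJ=R$. By \eqref{eq-K-prime} we have $J'=-i\mu J\Theta R$, and hence
\begin{equation}\label{eq-R}
R'=-J\Theta R,\qquad \pa_\mu R=iR^2,\qquad \norm{R}\leq\mu^{-1},\qquad\norm{J}\leq1.
\end{equation}
For $\psi\in\cH^0$, let $w_\mu=R^2\psi:=RJK\psi\in\cH^1$. The spectral theorem gives
\begin{gather}
\norm{w_\mu}\leq\mu^{-1}\norm{\psi}_0,\qquad
\norm{w_\mu}_0\leq\mu^{-2}\norm{\psi}_0,\label{eq-w-point}\\
\int_0^\infty\mu\norm{w_\mu}^2d\mu=\frac12\norm{\psi}_0^2,\qquad
\int_0^\infty\mu^2\norm{w_\mu}^2d\mu=\frac\pi4\norm{\psi}_{1/2}^2,\label{eq-w-int}
\end{gather}
where the last integral is finite if and only if $\psi\in\cH^{1/2}$.

Since $\Theta$ does not commute with $B$, we correct $w_\mu$ by a near-identity transformation, in the spirit of adiabatic perturbation theory. Let
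\[
Y=iRJ\Theta-2\mu R\Theta R.
\]
It maps $\cH^1$ into $\cD(B)$. By \eqref{eq-K-prime} and \eqref{eq-R},
\begin{equation}\label{eq-Y}
\norm{Y}+\norm{Y'}\leq C\mu^{-1},\qquad\norm{BY}\leq C.
\end{equation}
We fix $\mu_0\geq1$ so that $\norm{Y}\leq\frac12$ for $\mu\geq\mu_0$, and set $z_\mu=(1-Y)^{-1}w_\mu$.

\begin{lem}\label{lem-one-frequency}
For a regular solution and $\mu\geq\mu_0$,
\begin{multline*}
\pa_t\bigl(\mu^2\norm{z_\mu}^2\bigr)
=-\pa_\mu\bigl(\mu^3h'(w_\mu,w_\mu)\bigr)+2\mu^2\Re h(R^2F,w_\mu)\\
+O\bigl(\mu\norm{w_\mu}(\norm{w_\mu}+\norm{R^2F})\bigr).
\end{multline*}
\end{lem}

\begin{proof}
We omit the index $\mu$. By \eqref{eq-R},
\begin{equation}\label{eq-w-prime}
w'=-iBw-J\Theta w-RJ\Theta R\psi+R^2F.
\end{equation}
Using $[B,Y]=[B-i\mu,Y]$ and $i\mu R=J-1$, we compute on $\cD(B)$ that
\begin{align*}
-i[B,Y]&=J\Theta+2i\mu\Theta R-RJ\Theta(B-i\mu)-2i\mu R\Theta\\
&=2\Theta J-J\Theta-RJ\Theta(B-i\mu).
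\end{align*}
Since $(B-i\mu)w=R\psi$, equation \eqref{eq-w-prime} becomes
\[
w'=-iBw-i[B,Y]w-2\Theta Jw+R^2F.
\]
Now $z=w+Yz\in\cD(B)$. Substituting $w=(1-Y)z$, we have
\[
-iBw-i[B,Y]w=-i(1-Y)Bw-iBYw=-i(1-Y)Bz+i[BY,Y]z.
\]
Together with $(1-Y)z'=w'+Y'z$, this gives
\[
z'+iBz=(1-Y)^{-1}\bigl(-2\Theta Jw+R^2F+Y'z+i[BY,Y]z\bigr).
\]
By \eqref{eq-Y}, the operators $(1-Y)^{-1}-1$, $Y'$ and $[BY,Y]$ have norm $O(\mu^{-1})$. As $\Re h(iBz,z)=0$, we find
\begin{multline*}
\pa_t\norm{z}^2=h'(w,w)-4\Re h'(Jw,w)+2\Re h(R^2F,w)\\
+O\bigl(\mu^{-1}\norm{w}(\norm{w}+\norm{R^2F})\bigr).
\end{multline*}
Finally, $\pa_\mu w=2iRw$, so that $Jw=w+\frac\mu2\pa_\mu w$. The first two terms on the right therefore add up to
\[
-3h'(w,w)-\mu\pa_\mu\bigl(h'(w,w)\bigr)=-\mu^{-2}\pa_\mu\bigl(\mu^3h'(w,w)\bigr).\qedhere
\]
\end{proof}

We next relate $h'$ to the tensor $S$. Let $(a,\theta)$ be an admissible pair on $X_+$, and let $\kappa=-a'/a$. Then \eqref{eq-def-S} reads
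\begin{equation}\label{eq-S}
S=\pa_tg-(\rho'/\rho)g+\kappa e-\theta g,
\end{equation}
where
\[
e=g-dt\otimes g(\pa_t,\cdot)-g(\pa_t,\cdot)\otimes dt=(N^2-|\beta|_\gamma^2)dt^2+\gamma.
\]
Note that $e\asymp dt^2+\gamma$. To $w=(w_1,w_2)\in\cH^1$ we associate the covector field
\[
\xi=\xi_0\,dt+\nabla_xw_1,\qquad\xi_0=N^2\rho^{-1}w_2+\beta\cdot\nabla_xw_1,
\]
along $\{t\}\times M$, and the vector field $\xi^\sharp=g^{-1}\xi$. We set
\[
\cS(w)=\int_MS(\xi^\sharp,\bar\xi^\sharp)\rho\,dx,\qquad
r(\psi,\varphi)=\frac12\int_M\theta\,(\psi_1\bar\varphi_2+\psi_2\bar\varphi_1)\,dx.
\]
By \eqref{eq-basic}, the Hermitian form $r$ satisfies
\begin{equation}\label{eq-r}
|r(\psi,\varphi)|\leq C\bigl(\norm{\psi}_0\norm{\varphi}+\norm{\psi}\norm{\varphi}_0\bigr).
\end{equation}
Its difference quotients in $t$ obey the same bound, since $\theta$ is Lipschitz.

\begin{lem}\label{lem-geometry}
For $t\geq T_0$ and $w\in\cD(B)$,
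\[
\kappa\norm{w}^2-h'(w,w)+2\Re r(-iBw,w)=\cS(w)+O(\norm{w}\norm{w}_0).
\]
\end{lem}

\begin{proof}
We write $\equiv$ for equality up to $O(\norm{w}\norm{w_1}_{L^2(\rho dx)})$, which is an allowed error by \eqref{eq-basic}. The time component of $\xi^\sharp$ is $-w_2/\rho$, and its spatial part is $\gamma^{-1}\nabla_xw_1+\beta w_2/\rho$. It follows that
\[
\norm{w}^2=\int_M\bigl(e(\xi^\sharp,\bar\xi^\sharp)+|w_1|^2\bigr)\rho\,dx
\equiv\int_Me(\xi^\sharp,\bar\xi^\sharp)\rho\,dx.
\]
The integrand of $h(w,w)$ can also be written as
\[
2\Re(\xi_0\bar w_2)+\rho\,g^{-1}(\xi,\bar\xi)+\rho|w_1|^2,
\]
and this expression is stationary in $\xi_0$ at the value given above. Hence we may keep $\xi_0$ fixed when we differentiate in $t$. The terms containing $\pa_tA$ have a factor $w_1$, and so
\[
h'(w,w)\equiv\int_M\bigl(\pa_t(\rho g^{-1})\bigr)(\xi,\bar\xi)\,dx
=\int_M\bigl((\rho'/\rho)g-\pa_tg\bigr)(\xi^\sharp,\bar\xi^\sharp)\rho\,dx.
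\]
The operator $\Lambda\varphi=(\theta\varphi_1,-\theta\varphi_2)$ is bounded on $\cH^1$, and $2r(\psi,\varphi)=-iq(\psi,\Lambda\varphi)$. Thus $2r(-iBw,w)=-h(w,\Lambda w)$. In $h(w,\Lambda w)$, the terms containing $d_x\theta$ have a factor $w_1$, and the two remaining terms containing $\beta$ have a purely imaginary sum. Therefore
\begin{align*}
2\Re r(-iBw,w)&\equiv\int_M\theta\bigl(N^2\rho^{-1}|w_2|^2-\rho|\nabla_xw_1|_\gamma^2\bigr)dx\\
&=-\int_M\theta\,g(\xi^\sharp,\bar\xi^\sharp)\rho\,dx.
\end{align*}
The lemma now follows from \eqref{eq-S}.
\end{proof}

For $\lambda\geq1$, $t\geq T_0$ and $\psi\in\cH^0$, we define our observable by
\[
\cE_\lambda(t,\psi)=\int_{\mu_0}^L\mu^2\norm{z_\mu}^2d\mu+L^3r(w_L,w_L),
\qquad L=L(t)=\mu_0+\frac\lambda{a(t)}.
\]
It is a continuous quadratic form on $\cH^0$. We compare it with
\[
\cN_\lambda(t,\psi)=\norm{\psi}_0^2+\int_{\mu_0}^L\mu^2\norm{w_\mu}^2d\mu.
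\]
From \eqref{eq-w-point}, \eqref{eq-w-int} and \eqref{eq-r} we obtain
\begin{gather}
C^{-1}\cN_\lambda-C\norm{\psi}_0^2\leq\cE_\lambda\leq C\cN_\lambda,\label{eq-E-N}\\
\cN_\lambda\leq L\norm{\psi}_0^2,\qquad
\sup_\lambda\cN_\lambda=\lim_{\lambda\to\infty}\cN_\lambda\asymp\norm{\psi}_{1/2}^2.\label{eq-N}
\end{gather}
We also need the function
\begin{equation}\label{eq-G}
G_L(\omega)=\int_{\mu_0}^L\frac{\omega\mu^2\,d\mu}{(\omega^2+\mu^2)^2}
=\operatorname{sgn}(\omega)\int_{\mu_0/|\omega|}^{L/|\omega|}\frac{s^2\,ds}{(1+s^2)^2},
\qquad\omega\neq0,
\end{equation}
which satisfies $|G_L|\leq\pi/4$.

\begin{prop}\label{prop-monotone}
For a regular solution, $\cE_\lambda(t,\psi(t))$ is locally Lipschitz on $[T_0,\infty)$, and almost everywhere
\begin{multline*}
\frac d{dt}\cE_\lambda(t,\psi(t))=L^3\cS(w_L)+2\Re h\bigl(F,G_L(B)K\psi\bigr)\\
+O\bigl(\norm{\psi}_0(\norm{\psi}_0+\norm{F}_0)\bigr),
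\end{multline*}
uniformly in $t$ and $\lambda$.
\end{prop}

\begin{proof}
All the ingredients of $\cE_\lambda$ are $C^1$ in $t$, except for $r$, which is Lipschitz. We now write $\equiv$ for equality up to the error in the statement. Since $L'=\kappa(L-\mu_0)$, estimates \eqref{eq-Y} and \eqref{eq-w-point} give
\[
L'L^2\norm{z_L}^2=\kappa L^3\norm{w_L}^2+O(L^2\norm{w_L}^2)\equiv\kappa L^3\norm{w_L}^2.
\]
We integrate Lemma~\ref{lem-one-frequency} over $\mu\in[\mu_0,L]$. The boundary term at $\mu_0$ is $O(\norm{\psi}_0^2)$. The remainder is controlled by the Schwarz inequality and the first identity in \eqref{eq-w-int}, applied to $\psi$ and to $F$. The source term is evaluated with $(R^*)^2R^2=(B^2+\mu^2)^{-2}$. The result is
\begin{multline}\label{eq-main-part}
\frac d{dt}\int_{\mu_0}^L\mu^2\norm{z_\mu}^2d\mu\\
\equiv L^3\bigl(\kappa\norm{w_L}^2-h'(w_L,w_L)\bigr)+2\Re h\bigl(F,G_L(B)K\psi\bigr).
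\end{multline}

Next let $\mu=L(t)$. By \eqref{eq-w-prime}, $\frac d{dt}w_L=-iBw_L+\eta$, where
\[
\eta=-J\Theta w_L-RJ\Theta JK\psi+R^2F+2iL'Rw_L.
\]
Using $KJ=R$, $|L'|\leq CL$, \eqref{eq-R} and \eqref{eq-w-point}, we check term by term that
\[
L\norm{\eta}+L^2\norm{K\eta}\leq C(\norm{\psi}_0+\norm{F}_0).
\]
Hence $L^3r(\eta,w_L)\equiv0$ by \eqref{eq-r} and \eqref{eq-w-point}. We also have $L^3\norm{w_L}\norm{w_L}_0\leq\norm{\psi}_0^2$. This bounds the terms in which the derivative falls on $L^3$ or on $r$, and so
\[
\frac d{dt}\bigl(L^3r(w_L,w_L)\bigr)\equiv2L^3\Re r(-iBw_L,w_L).
\]
We add this to \eqref{eq-main-part} and apply Lemma~\ref{lem-geometry}, whose error contributes $O(L^3\norm{w_L}\norm{w_L}_0)\equiv0$.
\end{proof}

\subsection{Regularity in the ends}

For the rest of this section we assume the hypotheses of Theorem~\ref{thm-main}. Let $u\in\cD(P^*)$ and $f=Pu$, and let $\psi(t)$, $|t|\geq T_0$, be the Cauchy data of $u$.

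\begin{lem}\label{lem-trace}
The function $\psi$ is continuous on $\{|t|\geq T_0\}$ with values in $\cH^{1/2}$, and
\[
\norm{\psi(\pm T)}_{1/2}^2\leq C\int_{\{\pm t\geq T\}}(|u|^2+|f|^2)\,\dvol_g,\qquad T\geq T_0.
\]
\end{lem}

\begin{proof}
We consider the upper sign and denote the integral by $I(T)$. By Lemma~\ref{lem-data},
\begin{equation}\label{eq-L2}
\norm{\psi(T)}_0^2+\int_T^\infty\bigl(\norm{\psi}_0^2+\norm{F}^2\bigr)dt\leq CI(T).
\end{equation}
Since $\cS\geq0$, Proposition~\ref{prop-monotone} implies
\begin{equation}\label{eq-monotone}
\cE_\lambda(T,\psi(T))\leq\cE_\lambda(T',\psi(T'))
+C\int_T^{T'}\bigl(\norm{\psi}_0^2+\norm{F}^2\bigr)dt
\end{equation}
for $T'>T$ and all regular solutions. Both sides are continuous with respect to $\psi\in C([T,T'];\cH^0)$ and $F\in L^2([T,T'];\cH^1)$. Hence \eqref{eq-monotone} holds for mild solutions, and in particular for our $\psi$.

We claim that $\int^\infty dt/L=\infty$ for each $\lambda$. If $a\leq1$ for all large $t$, then $1/L\geq a/(\mu_0+\lambda)$ there, and the claim follows from $\int^\infty a\,dt=\infty$. Otherwise, since $a'/a$ is bounded, $a$ has a common positive lower bound on infinitely many disjoint unit intervals, and the claim follows again.

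As $\norm{\psi}_0^2$ is integrable, we conclude that $\liminf_{t\to\infty}L(t)\norm{\psi(t)}_0^2=0$. We let $T'\to\infty$ along a sequence realizing this limit. Then \eqref{eq-E-N}, \eqref{eq-N}, \eqref{eq-L2} and \eqref{eq-monotone} give $\cN_\lambda(T,\psi(T))\leq CI(T)$, with $C$ independent of $\lambda$. Letting $\lambda\to\infty$, we obtain $\psi(T)\in\cH^{1/2}$ and the stated bound. Continuity follows from \eqref{eq-duhamel}.
\end{proof}

\subsection{Overall regularity}

If the Cauchy data of a function are continuous in $\cH^{1/2}$ on an open interval $I$, then the function belongs to
\begin{equation}\label{eq-mixed}
L^2_\loc(I;H^{1/2}_\loc(M))\cap H^1_\loc(I;H^{-1/2}_\loc(M)).
\end{equation}
This space embeds continuously in $H^{1/2}_\loc(I\times M)$, because $|\tau|\leq\jap{\xi}+\tau^2/\jap{\xi}$ for the Fourier variables $(\tau,\xi)$ in a chart.

\begin{lem}\label{lem-local}
We have $u\in H^{1/2}_\loc(X)$.
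\end{lem}

\begin{proof}
By Lemma~\ref{lem-trace}, this holds in $\{|t|>T_0\}$. Since $Pu\in L^2$, $u$ is microlocally $H^2$ off the characteristic set. On the characteristic set we use H\"ormander's theorem (\cite{Ho}, Theorem~26.1.4): if $Pu\in H^{s-1}_\loc$ and $u$ is microlocally $H^s$ at one point of a null bicharacteristic, then it is so at every point of that bicharacteristic. We take $s=\frac12$. By Assumption~\ref{ass-nontrap}, every null bicharacteristic reaches $\{|t|>T_0\}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-main}}

Let $T>T_0$ and $I=[-T-1,T+1]$. We choose $\zeta(t)\in C_0^\infty((-T-1,T+1))$ with $0\leq\zeta\leq1$, $\zeta=1$ on $[-T,T]$, and $\int|\zeta'|\,dt=2$. We shall show that
\begin{equation}\label{eq-flux}
\int\zeta'(t)\,q(\psi(t),\varphi(t))\,dt+i(f,\zeta y)-i(u,\zeta Py)=0
\end{equation}
holds for $y=u$. Here $\varphi$ denotes the Cauchy data of $y$.

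Suppose first that $y$ is smooth and spatially compact. With the first order symmetric operator $Q=i[P,\zeta]=i[P_0,\zeta]$, we have
\begin{gather}
\int\zeta'(t)\,q(\psi(t),\varphi(t))\,dt=(Qu,y),\label{eq-flux-1}\\
(Qu,y)+i(f,\zeta y)-i(u,\zeta Py)=0.\label{eq-flux-2}
\end{gather}
Identity \eqref{eq-flux-1} follows from \eqref{eq-green} for smooth $u$, and extends to distributions by continuity. Identity \eqref{eq-flux-2} is the equation $Pu=f$ tested against $\zeta y$. Thus \eqref{eq-flux} holds for such $y$.

We now split $u$ on $I\times M$. Let $\chi\in C_0^\infty(M)$ equal $1$ on a large ball. Let $u_1$ be the solution of $P_0u_1=(1-\chi)f$ given by \eqref{eq-duhamel}, with data $(1-\chi)\psi(-T-1)\in\cH^{1/2}$ at time $-T-1$. We approximate $\psi(-T-1)$ in $\cH^{1/2}$ and $f$ in $L^2$ by $C_0^\infty$ functions, keeping the factor $1-\chi$. This gives smooth spatially compact functions $y_k$ such that $y_k\to u_1$ and $P_0y_k\to P_0u_1$ in $L^2(I\times M)$, and whose Cauchy data converge in $C(I;\cH^{1/2})$. If the ball is large enough, finite propagation speed implies that all $y_k$ vanish in a fixed neighborhood of $\supp(g-g_0)$. Then $Py_k=P_0y_k$ and $Pu_1=P_0u_1$. Passing to the limit with \eqref{eq-basic}, we obtain \eqref{eq-flux} for $y=u_1$.

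The remainder $u_2=u-u_1$ solves $P_0u_2=\chi f+(P_0-P)u$ with data $\chi\psi(-T-1)$. Finite propagation speed extends to distributional solutions by duality, so $u_2$ is spatially compact. Moreover, $Pu_2=\chi f\in L^2$, $u_2\in H^{1/2}_\loc$ by Lemma~\ref{lem-local}, and both $u$ and $u_2$ belong to the space \eqref{eq-mixed} near $\supp\zeta'$. Smooth functions are dense in that space. Hence \eqref{eq-flux-1} holds for $y=u_2$, with $(Qu,u_2)$ understood as the pairing of $H^{-1/2}$ with $H^{1/2}$.

To obtain \eqref{eq-flux-2}, let $\Pi_\varepsilon$ be Friedrichs mollifiers on the interior of $I\times M$, with kernels supported close to the diagonal. They are bounded in $\Psi^0$ and converge strongly to the identity. The commutators $[P,\Pi_\varepsilon]$ are bounded in $\Psi^1$ and tend to zero on smooth functions, so they tend to zero strongly from $H^{1/2}_\loc$ to $H^{-1/2}_\loc$. Thus $\Pi_\varepsilon u_2\to u_2$ in $H^{1/2}_\loc$ and $P\Pi_\varepsilon u_2\to Pu_2$ in $H^{-1/2}_\loc$. Since $u\in H^{1/2}_\loc$, we can pass to the limit in \eqref{eq-flux-2} with $y=\Pi_\varepsilon u_2$.

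This proves \eqref{eq-flux} for $y=u_2$, and hence for $y=u$. By \eqref{eq-basic},
\[
|\Im(f,\zeta u)|\leq\sup_{|t|\geq T}\norm{\psi(t)}_{1/2}^2.
\]
The right hand side tends to $0$ as $T\to\infty$ by Lemma~\ref{lem-trace}, and \eqref{eq-goal} follows. The statement on the domain is Lemma~\ref{lem-local}. \qed

\section{Proof of Theorem~\ref{thm-converse}}\label{sec-converse}

We may suppose that the end in question is $X_+$. We construct an element of $\cD(P^*)$ which carries charge to $t=\infty$. Subsections~\ref{subsec-data} and \ref{subsec-observable} apply here, since they used only Assumption~\ref{ass-bounds} and admissibility.

\subsection{A damped evolution}

\begin{lem}\label{lem-damped}
There is a mild solution $\psi\in C([T_0,\infty);\cH^1)$ such that
\[
\int_{T_0}^\infty\bigl(\norm{\psi}_0^2+\norm{F}^2\bigr)dt<\infty,
\qquad |q(\psi(t),\psi(t))|\geq\tfrac12\quad\text{for all }t\geq T_0.
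\]
\end{lem}

\begin{proof}
Let $m>0$, and let $\psi^0\in\cH^1$ satisfy $\norm{\psi^0}_{1/2}=1$ at time $T_0$. The operator $|K|$ is norm continuous in $t$, being a uniform limit of polynomials in $K$. By iteration, \eqref{eq-duhamel} therefore has a solution $\psi\in C([T_0,\infty);\cH^1)$ with
\[
\psi(T_0)=\psi^0,\qquad F=-m|K|\psi.
\]
Let $v=K\psi$, so that $\norm{v}=\norm{\psi}_0$ and $\norm{F}=m\norm{v}$. We set $\Phi_\lambda=\cE_\lambda+C_1\norm{v}^2$, with $C_1>0$ to be chosen.

We apply Proposition~\ref{prop-monotone} and \eqref{eq-energy}, and drop the term $L^3\cS(w_L)\leq0$. The resulting inequality extends to mild solutions in integrated form, as did \eqref{eq-monotone}. In this sense,
\begin{multline*}
\Phi_\lambda'\leq-2m\,h(|G_L|(B)v,v)-2C_1m\,h(|K|v,v)\\
+C(1+C_1)\norm{v}^2+Cm\norm{v}\norm{Kv},
\end{multline*}
where $C$ is independent of $m$, $C_1$ and $\lambda$.

Let $c_0=\int_1^2s^2(1+s^2)^{-2}ds\in(0,1)$. By \eqref{eq-G}, $|G_L(\omega)|\geq c_0$ if $\mu_0\leq|\omega|\leq L/2$. Hence $|G_L(\omega)|\geq c_0-\mu_0/|\omega|-2|\omega|/L$ for all $\omega\neq0$, and
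\[
h(|G_L|(B)v,v)\geq c_0\norm{v}^2-\mu_0h(|K|v,v)-2L^{-1}\norm{\psi}_{1/2}^2.
\]
Since $K$ is uniformly bounded, there is a constant $C_2$ such that
\[
C\norm{v}\norm{Kv}\leq c_0\norm{v}^2+2C_2h(|K|v,v).
\]
We fix $C_1\geq\mu_0+C_2$ so large that $\Phi_\lambda\asymp\cN_\lambda$, which is possible by \eqref{eq-E-N}. We then fix $m$ with $c_0m\geq C(1+C_1)+1$. As $L^{-1}\leq a/\lambda$, we arrive at
\begin{equation}\label{eq-damped}
\Phi_\lambda(T)+\int_{T_0}^T\norm{\psi}_0^2\,dt
\leq\Phi_\lambda(T_0)+\frac{4m}\lambda\int_{T_0}^Ta\norm{\psi}_{1/2}^2\,dt.
\end{equation}

Letting $\lambda\to\infty$ with $T$ fixed, and using \eqref{eq-N}, we find $\norm{\psi(T)}_{1/2}\leq C$, uniformly in $T$ and $\psi^0$. We insert this bound into \eqref{eq-damped}. Since $a$ is integrable,
\begin{equation}\label{eq-small}
\int_{T_0}^\infty\norm{\psi}_0^2\,dt
\leq C\Bigl(\mu_0+\frac\lambda{a(T_0)}\Bigr)\norm{\psi^0}_0^2+\frac C\lambda,\qquad\lambda\geq1.
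\end{equation}

The injective operator $K(T_0)$ is not bounded below. Indeed, $\norm{(y,0)}$ is an $H^1$ norm of $y$, whereas $\norm{(y,0)}_0\leq C\norm{y}_{L^2(\rho dx)}$ by \eqref{eq-dual}. For any $\varepsilon>0$ we can therefore take $\psi^0$ in the spectral subspace of $K(T_0)$ for one of the intervals $(0,\varepsilon]$ and $[-\varepsilon,0)$. Then $|q(\psi^0,\psi^0)|=1$ and $\norm{\psi^0}_0^2\leq\varepsilon$. Choosing first $\lambda$ large and then $\varepsilon$ small, we make the right hand side of \eqref{eq-small} less than $1/(4m)$. By \eqref{eq-energy}, $q(\psi,\psi)$ then varies by at most $2m\int\norm{\psi}_0^2\,dt\leq\frac12$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-converse}}

The source $F$ in Lemma~\ref{lem-damped} need not have the form $(0,\rho f)$, so we patch together free solutions. Let $t_j=T_0+j$ and $y_0=0$. For $j\geq1$, let $y_j$ be the solution of $P_0y_j=0$ with Cauchy data $U(t,t_j)\psi(t_j)$. We set $u=0$ for $t\leq T_0$, and
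\[
u=y_j+\sigma(t-t_j)(y_{j+1}-y_j)\quad\text{on }X_j=[t_j,t_{j+1}]\times M,\quad j\geq0.
\]
Then $u=y_j$ near $t=t_j$, and $Pu=[P_0,\sigma(t-t_j)](y_{j+1}-y_j)$ on $X_j$. Both $u$ and $Pu$ are square integrable on $X_0$. For $j\geq1$, \eqref{eq-cutoff}, \eqref{eq-duhamel} and \eqref{eq-basic} give
\begin{align*}
\norm{Pu}_{L^2(X_j)}^2&\leq C\norm{\psi(t_{j+1})-U(t_{j+1},t_j)\psi(t_j)}^2
\leq C\int_{t_j}^{t_{j+1}}\norm{F}^2dt,\\
\norm{u}_{L^2(X_j)}^2&\leq C\bigl(\norm{\psi(t_j)}_0^2+\norm{\psi(t_{j+1})}_0^2\bigr)
\leq C\int_{t_j}^{t_{j+1}}\bigl(\norm{\psi}_0^2+\norm{F}^2\bigr)dt.
\end{align*}
Summing over $j$, we see that $u\in\cD(P^*)$. Each $y_j$ is a limit of smooth spatially compact solutions in the energy norm, so \eqref{eq-green} applies with $y=u$ and yields
\[
q(\psi(t_j),\psi(t_j))=-2\Im\int_{\{t\leq t_j\}}(Pu)\bar u\,\dvol_g,\qquad j\geq1.
\]
Letting $j\to\infty$, we obtain $|\Im(Pu,u)|\geq\frac14$. Thus \eqref{eq-goal} fails. \qed

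\section{Proofs of the corollaries and of Proposition~\ref{prop-example}}\label{sec-applications}

As before, we give the arguments on $X_+$.

\subsection{Proof of Corollary~\ref{cor-stationary}}

By Assumption~\ref{ass-bounds}, $k(t)=\sup_x|\pa_tg(t,x)|$ is bounded and Lipschitz. We take $\theta=0$ and $a(t)=\exp(-C_0\int_{T_0}^tk\,d\tau)$. Then $\kappa=C_0k$, and \eqref{eq-S} shows that $S\geq0$ for large $C_0$, since $\rho'/\rho=\frac12\operatorname{tr}(g^{-1}\pa_tg)=O(k)$. By \eqref{eq-log}, $a(t)\geq1/t$ for large $t$. Hence Theorem~\ref{thm-main} applies. \qed

\subsection{Comparison with earlier results}\label{subsec-comparison}

In the setting of \cite{NT}, we change the sign of the operator and transfer it to $L^2(X,\dvol_g)$ by the natural unitary multiplication, where $g$ is the metric defined by the principal symbol. The result is a symmetric second order differential operator with principal symbol $g^{-1}$. It therefore has our form, with real $A$ and $V$, and these have bounded derivatives of all orders. Let $g_\infty$ be the limiting product metric. Assumption~\ref{ass-bounds} holds with $g_0=\chi(t)g_\infty+(1-\chi(t))g$, where $\chi\in C_0^\infty(\re;[0,1])$ equals $1$ on a large interval. The nontrapping condition of \cite{NT} implies Assumption~\ref{ass-nontrap}, and the integral in \eqref{eq-log} is bounded.

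In the setting of \cite{WZ}, $g_0$ is static with $\beta=0$ and $N\asymp1$, so Assumption~\ref{ass-bounds} and \eqref{eq-log} hold. By global hyperbolicity, each half of an inextendible null geodesic eventually leaves $\supp(g-g_0)$ for good. It is then a null geodesic of $g_0$, and Assumption~\ref{ass-nontrap} follows.

\subsection{Proof of Corollary~\ref{cor-expanding}}

Let
\[
\kappa(t)=\sup_{v\in TM\setminus0}\frac{-\pa_t\gamma_t(v,v)}{2\gamma_t(v,v)},\qquad
a(t)=\exp\Bigl(-\int_{T_0}^t\kappa\,d\tau\Bigr),\qquad\theta=-\kappa-H.
\]
The quotients are bounded and Lipschitz in $t$, uniformly in $v$. Hence so is $\kappa$, and $(a,\theta)$ is admissible. Since $\rho'/\rho=H$ and $e=dt^2+\gamma$, formula \eqref{eq-S} gives $S=\pa_t\gamma+2\kappa\gamma\geq0$. The monotonicity of $b^{-2}\gamma$ means that $\kappa\leq-b'/b$. Thus $a\geq b/b(T_0)$, and Theorem~\ref{thm-main} applies. \qed

\subsection{Proof of Corollary~\ref{cor-equivalence}}

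If we replace $a$ by $a\exp(\mp C_0\int_{T_0}^tk\,d\tau)$, the pair stays admissible, $a$ changes by a factor $\asymp1$, and $S$ becomes $S\pm C_0ke$. For large $C_0$, this tensor is nonnegative for the upper sign and nonpositive for the lower one. Theorems~\ref{thm-main} and \ref{thm-converse} then show that (1) and (2) are equivalent.

By \eqref{eq-geodesic}, $\frac d{dt}\log|g(W,\dot\ell)|=O(k)$ along a null geodesic $\ell$ in an end. Hence $|\dot t|\asymp1/a$, with constants depending on $\ell$, and the affine length of $\ell$ towards that end is finite exactly when $a$ is integrable there. By Assumption~\ref{ass-nontrap}, each half of a null geodesic escapes through one of the ends, and some null geodesic escapes through each end. Thus (2) and (3) are equivalent. \qed

\subsection{Proof of Proposition~\ref{prop-example}}

Assumptions~\ref{ass-bounds} and \ref{ass-nontrap} hold with $g_0=g$, and $H=-\pa_tc/c$ has bounded gradient. For large $t$,
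\[
\pa_tc/c=\alpha t^{-1}\cos(x-t)+O(t^{-2})\leq\alpha t^{-1}+Ct^{-2}.
\]
Hence $(bc)^{-2}$ is nondecreasing on $X_+$ if $b(t)=t^{-\alpha}e^{C/t}$ and $T_0$ is large. On $X_-$ we take $b=1$. If $\alpha\leq1$, Corollary~\ref{cor-expanding} gives essential self-adjointness.

Let $\alpha>1$. We may take $V=0$, so that $P=c\,\pa_tc^{-1}\pa_t-c\,\pa_xc\,\pa_x$. We choose $\phi\in C_0^\infty(\re)$ with $\Im\int\phi'\bar\phi\neq0$, and set
\[
y(t,x)=\phi\Bigl(t^\alpha\tan\frac{x-t}2\Bigr),
\]
extended by zero across the poles of the tangent. This is a smooth function on $X_+$. For large $t$, differentiation shows that $\pa_ty+c\,\pa_xy=0$, and this implies $Py=0$. The support of $y(t,\cdot)$ has length $O(t^{-\alpha})$, so $y\in L^2(X_+)$. Multiplying $y$ by a function of $t$ which is supported in $X_+$ and equals $1$ for large $t$, we obtain an element $u$ of $\cD(P^*)$. For large $t$ its Cauchy data are $\psi=(y,-\pa_xy)$, and \eqref{eq-green} gives
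\[
-2\Im(Pu,u)=q(\psi,\psi)=2\Im\int_M(\pa_xy)\bar y\,dx=2\Im\int_\re\phi'\bar\phi\neq0.
\]
Thus \eqref{eq-goal} fails. \qed

\medskip
The same proof applies to the product of this spacetime with any closed Riemannian manifold, so the threshold occurs in every dimension.

\appendix
\section{Proof of Lemma~\ref{lem-data}}\label{app-data}

On $X_+$ the equation $Pu=f$ can be written as
\[
\pa_t(\pa_tu+D_1u)=D_2u+D_0f,
\]
where $D_j$ is a differential operator of order $j$ in $x$ with smooth coefficients. Since $u,f\in L^2$, the function $\pa_tu+D_1u$ is locally absolutely continuous in $t$ with values in $H^{-2}_\loc(M)$. The same then holds for $u$, and so $\psi$ is locally absolutely continuous with values in $H^{-3}_\loc(M)^2$. Consequently \eqref{eq-green} holds for almost every $t$ whenever $y$ is smooth and spatially compact.

Let $t_0\geq T_0$ and $\varphi\in C_0^\infty(M)^2$, and let $y_0$ solve $P_0y_0=0$ with Cauchy data $\varphi$ at time $t_0$. We integrate \eqref{eq-green} over $[t_0,t_0+1]$ with $y=(1-\sigma(t-t_0))y_0$. By \eqref{eq-energy} and \eqref{eq-cutoff}, the $L^2$ norms of $y$ and $P_0y$ on $[t_0,t_0+1]\times M$ are at most $C\norm{\varphi}$. Hence
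\[
|q(\psi(t_0),\varphi)|^2\leq C\norm{\varphi}^2\int_{[t_0,t_0+1]\times M}(|u|^2+|f|^2)\,\dvol_g.
\]
By \eqref{eq-dual}, this proves that $\psi(t_0)\in\cH^0$, with the stated bound.

Taking $y=y_0$ instead, we obtain
\[
q(\psi(t),U(t,t_0)\varphi)=q(\psi(t_0),\varphi)+\int_{t_0}^tq(F(\tau),U(\tau,t_0)\varphi)\,d\tau.
\]
The propagator maps $C_0^\infty(M)^2$ onto itself, and by density it preserves the pairing $q$ between $\cH^0$ and $\cH^1$. The last identity is therefore equivalent to \eqref{eq-duhamel}. \qed

\end{document}
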